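# A short proof of large-data global existence for the compressible Navier–Stokes–Coriolis system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujii and Watanabe proved that the rotating compressible Navier–Stokes system on $\mathbb R^3$ has a global strong solution for large critical data in $\dot B^{-3/2}_{2,\infty}$, provided $1\ll|\Omega|\ll1/\varepsilon$. We give a short proof of their full theorem. It uses the physical energy, an elementary dispersive estimate on time intervals of length one, and one differential inequality for the high-frequency tail. It also shows that global existence needs only $L^2$ in place of $\dot B^{-3/2}_{2,\infty}$, and holds in the larger range $1\ll|\Omega|\le1/\varepsilon$.

## 1. Introduction

Consider on $\mathbb R^3$ the system

$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \rho(\partial_tu+u\cdot\nabla u+\Omega e_3\times u)+\varepsilon^{-2}\nabla P(\rho)=\mathcal Lu .$$

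We use the normalization of [FW2]. The pressure $P$ is smooth with $P'(1)=1$, and $\mu>0$, $2\mu+\mu'=1$. Thus

$$\mathcal L=\mu\Delta+(\mu+\mu')\nabla\operatorname{div}=\nabla\operatorname{div}-\mu\operatorname{curl}\operatorname{curl}.$$

With $\rho=1+\varepsilon a$, the system for $U=(a,u)$ is

$$\begin{aligned}\partial_ta+\varepsilon^{-1}\operatorname{div}u&=f:=-\operatorname{div}(au),\\ \partial_tu-\mathcal Lu+\Omega e_3\times u+\varepsilon^{-1}\nabla a&=g:=-u\cdot\nabla u-J(\varepsilon a)\mathcal Lu-\varepsilon^{-1}K(\varepsilon a)\nabla a,\end{aligned}\tag{1}$$

where $J(z)=z/(1+z)$ and $K(z)=P'(1+z)/(1+z)-1$. The initial value is $U^0=(a^0,u^0)$.

A *strong solution* on an interval $I$ is a solution with

$$a\in C(I;\dot B^{3/2}_{2,1}),\qquad u\in C(I;\dot B^{1/2}_{2,1})\cap L^1_{\rm loc}(I;\dot B^{5/2}_{2,1}),\qquad 1+\varepsilon a>0 .$$

The space $\widetilde C(I;\dot B^s_{2,r})$ consists of those $v\in C(I;\dot B^s_{2,r})$ for which $\big(2^{js}\sup_I\|\Delta_jv\|_{L^2}\big)_j\in\ell^r(\mathbb Z)$.

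**Theorem.** *Let $a^0\in L^2\cap\dot B^{3/2}_{2,1}$ and $u^0\in L^2\cap\dot B^{1/2}_{2,1}$.*

**(i)** *There is $\Omega_0=\Omega_0(\mu,P,U^0)\ge1$ such that (1) has a unique strong solution on $[0,\infty)$ whenever $\Omega_0\le|\Omega|\le1/\varepsilon$. It satisfies $\frac12\le\rho\le\frac32$.*

**(ii)** *Suppose also that $U^0\in\dot B^{-3/2}_{2,\infty}$. There is $c_0=c_0(\mu,P,U^0)\in(0,1]$ such that, whenever $\Omega_0\le|\Omega|\le c_0/\varepsilon$,*

$$a\in\widetilde C\big([0,\infty);\dot B^{-3/2}_{2,\infty}\cap\dot B^{3/2}_{2,1}\big),\qquad u\in\widetilde C\big([0,\infty);\dot B^{-3/2}_{2,\infty}\cap\dot B^{1/2}_{2,1}\big).$$

Since $\dot B^{-3/2}_{2,\infty}\cap\dot B^s_{2,1}\subset L^2$ for $s>0$, this contains the main theorem of [FW2].

### Previous results

For incompressible flow on $\mathbb R^3$, fast rotation gives global solutions for large data [CDGG, IT]. For compressible flow without rotation, Danchin [D1] constructed small global solutions in critical spaces, and Fujii [F] treated large data at low Mach number.

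For (1), Fujii and Watanabe first proved existence on any finite interval $[0,T]$ when $\Omega_T\le|\Omega|\le1/\varepsilon$ [FW1]. They then proved the global result under the hypotheses of (ii) [FW2]. That is the only proof of the global result known to me. Fujii and Zhang [FZ] give a somewhat simpler argument for the Korteweg system, but the simplification relies on capillarity. The recent preprint [LM] studies the low Mach number limit of large solutions; I have seen only excerpts of it.

The proof in [FW2] seeks global time integrability at all frequencies. It therefore has to confront the weak, fourth-order dissipation at frequencies below $|\Omega|\varepsilon$. It uses maximal regularity for that dissipation, Strichartz estimates and $L^p$ high-frequency estimates from [FW1], and product laws in $L^q$-based Chemin–Lerner spaces. It closes a coupled bootstrap for two norms with fifteen components in all.

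### What is new

The main observation is that **global existence needs no dissipation at low frequencies**.

1. The Coriolis force does no work, so the physical energy bounds $U$ in $L^2$ for all time.
2. This bound and dispersion make any fixed bounded range of frequencies small in $L^1(I;L^\infty)$, uniformly over all time intervals $I$ of length one.
3. The high-frequency tail is exponentially damped. A forcing that is small on each unit interval therefore keeps it small forever.

This proves (i), whose hypotheses on the data and on the parameters are weaker than those of [FW2]. Part (ii) then follows from one scalar inequality for $\int\|U\|_{L^2}^4\,dt$. None of the tools of [FW2] listed above is used. Apart from textbook Littlewood–Paley theory, we quote only local well-posedness.

Several devices are borrowed:

- The functional in Lemma 5 is Danchin's; see [D1] and [BCD, Chapter 10].
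- The inviscid dispersion relation appears in [NS, FW1]. The integration by parts in Lemma 3 follows [CDGG].
- Bounding the source of a wave equation by the energy alone is an idea of Desjardins and Grenier [DG].
- Splitting large data into a dispersing part and a small tail is as in [CDGG, F, FW1]. Using the momentum at low frequencies is as in [FW2].
- Interpolating between a negative norm and the dissipation goes back to Nash; see [GW] for compressible flow.

## 2. Preliminaries

Constants $C,c>0$, and those implicit in $\sim$, depend only on $\mu$ and $P$. Throughout,

$$\kappa:=\Omega\varepsilon,\qquad 1\le|\Omega|\le1/\varepsilon,\qquad\text{so that}\quad\varepsilon\le|\kappa|\le1 .$$

We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ product. The dyadic block $v_j=\Delta_jv$ has spectrum in $2^{j-1}\le|\xi|\le2^{j+1}$. We put

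$$S_j=\sum_{i\le j}\Delta_i,\qquad |v|_s=\|v\|_{\dot B^s_{2,1}}=\sum_j2^{js}\|v_j\| .$$

We use the following standard facts [BCD, Chapter 2]:

$$\sum_j\|v_j\|^2\sim\|v\|^2,\quad \|\nabla v_j\|\sim2^j\|v_j\|,\quad \|v_j\|_\infty\le C2^{3j/2}\|v_j\|,\quad \|v_j\|\le C2^{3j/2}\|v\|_1,$$

$$\|S_jv\|_\infty+2^{-j}\|\nabla S_jv\|_\infty\le C\|v\|_\infty,\qquad \dot B^{1/2}_{2,1}\subset L^3,\quad\dot B^{1}_{2,1}\subset L^6,\quad\dot B^{3/2}_{2,1}\subset C_0(\mathbb R^3).$$

We also quote two results.

**Composition** [BCD, Theorem 2.61]. If $F$ is smooth near $[-\frac12,\frac12]$, $F(0)=0$ and $\|v\|_\infty\le\frac12$, then $|F(v)|_{3/2}\le C_F|v|_{3/2}$.

**Local well-posedness** [FW1, Proposition 4.1]. Fix $\Omega\in\mathbb R$ and $\varepsilon>0$. If $U^0\in\dot B^{3/2}_{2,1}\times\dot B^{1/2}_{2,1}$ and $1+\varepsilon a^0>0$, then (1) has a unique strong solution on $[0,T]$ for some $T>0$.

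This is Danchin's local theorem [D2] with a zeroth-order term added, and [FW2] starts from it too. We need no information about $T$.

**Lemma 1.** *We have*

$$|v\nabla w|_{1/2}\le C\big(\|v\|_\infty|w|_{3/2}+\|w\|_\infty|v|_{3/2}\big).\tag{2}$$

*Moreover, $r_j:=\nabla\operatorname{div}\Delta_j(au)-(S_{j-4}u\cdot\nabla)\nabla a_j$ satisfies*

$$\sum_j2^{j/2}\|r_j\|\le C|a|_{3/2}|u|_{5/2}.\tag{3}$$

*Proof.* When $v$ is multiplied by a function with spectrum in $|\xi|\le2^{j-3}$, only $\tilde v_j=\sum_{|i-j|\le2}v_i$ contributes to the $j$-th block. Splitting $w=S_{j-4}w+\sum_{i\ge j-3}w_i$ therefore gives

$$\|\Delta_j(v\nabla w)\|\le C2^j\|w\|_\infty\|\tilde v_j\|+C\|v\|_\infty\sum_{i\ge j-3}2^i\|w_i\| .$$

Likewise, with $b=(b^1,b^2,b^3)=S_{j-4}u$,

$$r_j=\sum_{p=1}^3[\nabla\partial_p\Delta_j,\,b^p]\,\tilde a_j+\nabla\operatorname{div}\Delta_j\big(a(u-b)\big).$$

The convolution kernel $\psi$ of $\nabla\partial_p\Delta_j$ satisfies $\||x|\psi\|_1\le C2^j$, and $\|\nabla b\|_\infty\le C|u|_{5/2}$. By the mean value theorem and Young's inequality,

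$$\|r_j\|\le C2^j|u|_{5/2}\|\tilde a_j\|+C4^j\|a\|_\infty\sum_{i\ge j-3}\|u_i\| .$$

Multiply both bounds by $2^{j/2}$ and sum over $j$. ∎

Fix $\eta\in(0,\frac12]$ such that $P'\ge\frac12$ on $[1-\eta,1+\eta]$. Our estimates are made under the hypothesis

$$\varepsilon\|a(t)\|_\infty\le\eta\qquad(0\le t\le T),\tag{4}$$

which is recovered in Section 5.

**Lemma 2 (energy).** *A strong solution on $[0,T]$ with $U^0\in L^2$ belongs to $W^{1,1}(0,T;L^2)$. If (4) holds, then*

$$\sup_{[0,T]}\|U\|^2+\int_0^T\|\nabla u\|^2dt\le E^2,\qquad E:=C\|U^0\|.\tag{5}$$

*Proof.* Since $a\in C([0,T];C_0)$, the density stays in a compact subset of $(0,\infty)$. By embedding and interpolation,

$$\nabla a\in L^\infty_tL^3,\qquad u\in L^2_tL^\infty\cap L^4_tL^6,\qquad\nabla u\in L^4_tL^2,\qquad\nabla^2u\in L^{4/3}_tL^2 .$$

Hence $\partial_ta=-\varepsilon^{-1}\rho\operatorname{div}u-u\cdot\nabla a\in L^4_tL^2$, and so $a\in C_t(L^2\cap\dot B^{3/2}_{2,1})\subset C_tH^1$. The second equation now gives $\partial_tu+\Omega e_3\times u\in L^1_tL^2$. Solving this linear ODE shows that $u\in W^{1,1}_tL^2$.

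This regularity justifies the classical energy computation. Define $\Pi$ by $\Pi''(\rho)=P'(\rho)/\rho$ and $\Pi(1)=\Pi'(1)=0$. Multiply the velocity equation in (1) by $\rho u$, and the equation for $\rho$ by $\frac12|u|^2+\varepsilon^{-2}\Pi'(\rho)$. Integrating and adding,

$$\frac d{dt}\int\Big(\tfrac12\rho|u|^2+\varepsilon^{-2}\Pi(\rho)\Big)dx=\langle\mathcal Lu,u\rangle\le-c\|\nabla u\|^2 .$$

Under (4), the integrand is comparable to $|U|^2$. ∎

We shall also use the momentum $m=\rho u=u+\varepsilon au$. The pair $W=(a,m)$ solves

$$\partial_tW+\mathcal AW=(0,\ \mathcal Lu-\operatorname{div}G),\tag{6}$$

where

$$\mathcal AW=\big(\varepsilon^{-1}\operatorname{div}m,\ \Omega e_3\times m+\varepsilon^{-1}\nabla a\big),\qquad G=\rho u\otimes u+\frac{P(\rho)-P(1)-\varepsilon a}{\varepsilon^2}\,\mathrm{Id}.$$

The operator $\mathcal A$ is skew-adjoint on $L^2$. Under (4), we have $|W|\le2|U|$ and $|G|\le C|U|^2$ pointwise.

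## 3. Dispersion on unit time intervals

**Lemma 3.** *If $V\in L^2$ has spectrum in the ball $B=\{|\xi|\le\Lambda\}$, where $\Lambda\ge1$, then*

$$\int_0^1\|e^{-t\mathcal A}V\|_\infty\,dt\le C_\Lambda|\Omega|^{-1/6}\|V\| .$$

*Proof.* The symbol of $\mathcal A$ is skew-Hermitian, with characteristic polynomial

$$z^4+(\Omega^2+\varepsilon^{-2}|\xi|^2)z^2+\varepsilon^{-2}\Omega^2\xi_3^2 .$$

Its eigenvalues are $\pm i\lambda_+$ and $\pm i\lambda_-$, where

$$\lambda_\pm=\frac{s_+\pm s_-}{2\varepsilon},\qquad s_\pm=|\xi\pm\kappa e_3| .$$

They are simple for almost every $\xi$. The eigenprojections are orthogonal, so they define contractions on $L^2$. It thus suffices to prove the estimate for the scalar Fourier multiplier $\mathcal T_t$ with symbol $\mathbf 1_Be^{it\lambda}$, where $\lambda$ is one of $\pm\lambda_+,\pm\lambda_-$. Its kernel is

$$\Gamma(t,x)=(2\pi)^{-3}\int_Be^{ix\cdot\xi+it\lambda(\xi)}d\xi .$$

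Write $'$ for $\partial/\partial\xi_2$. From $s_\pm'=\xi_2/s_\pm$ we get, for $\xi_2\xi_3\ne0$,

$$\lambda_\pm'=\pm\frac{\xi_2\lambda_\pm}{s_+s_-},\qquad \frac{\lambda_\pm''}{\lambda_\pm'}=\frac1{\xi_2}\pm\frac{\xi_2}{s_+s_-}-\frac{\xi_2}{s_+^2}-\frac{\xi_2}{s_-^2}.$$

On $B$ we have $|\xi_2|\le s_\pm\le2\Lambda$ and $\lambda_+\ge|\lambda_-|=2|\Omega\xi_3|/(s_++s_-)$. Hence

$$|\lambda'|\ge\frac{|\Omega\xi_2\xi_3|}{8\Lambda^3},\qquad|\lambda''|\le\frac{4|\lambda'|}{|\xi_2|}.$$

Both $B$ and $\lambda$ are invariant under rotations about $e_3$, so to bound $\Gamma$ we may assume $x_2=0$. Let $\tau>0$. The part of $B$ where $\min(|\xi_2|,|\xi_3|)<\tau$ has measure at most $C_\Lambda\tau$. In the remaining part, for fixed $(\xi_1,\xi_3)$, the variable $\xi_2$ runs over at most two intervals. On each of them, integration by parts gives

$$\Big|\int e^{it\lambda}d\xi_2\Big|\le\frac1{|t|}\Big(\frac2{\min|\lambda'|}+\int\frac{|\lambda''|}{|\lambda'|^2}d\xi_2\Big)\le\frac{48\Lambda^3}{|t\Omega|\tau^2}.$$

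Taking $\tau=|t\Omega|^{-1/3}$ yields $\|\Gamma(t)\|_\infty\le C_\Lambda|t\Omega|^{-1/3}$.

Consequently, for every test function $F$ with $\sup_t\|F(t)\|_1\le1$,

$$\Big\|\int_0^1\mathcal T_t^*F(t)\,dt\Big\|^2=\int_0^1\!\!\int_0^1\langle\Gamma(t-s)*F(s),F(t)\rangle\,ds\,dt\le C_\Lambda|\Omega|^{-1/3}.$$

The lemma follows by duality. ∎

**Corollary 4.** *Let $U$ be a strong solution on $[0,T]$ satisfying (4), with $U^0\in L^2$. For every $k\ge0$ and every interval $I\subset[0,T]$ of length at most one,*

$$\int_I\|S_kU\|_\infty\,dt\le C(\mu,P,k,E)\,|\Omega|^{-1/6}.\tag{7}$$

*Proof.* By (5) and Bernstein's inequalities, at every time

$$\|S_kW\|\le CE,\qquad\|S_k(\mathcal Lu-\operatorname{div}G)\|\le C4^kE+C2^{5k/2}E^2 .$$

Apply $S_k$ to (6) and write Duhamel's formula from the left endpoint of $I$. Lemma 3 with $\Lambda=2^{k+1}$ and Fubini's theorem give (7) for $W$. Finally,

$$\|S_k(W-U)\|_\infty=\varepsilon\|S_k(au)\|_\infty\le C8^kE^2\varepsilon,$$

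and $\varepsilon\le|\Omega|^{-1/6}$. ∎

## 4. Damping of a dyadic block

Put

$$\sigma_j=\max(1,\varepsilon2^j),\qquad d_j=4^j\big(\|u_j\|+\sigma_j^{-1}\|a_j\|\big).$$

We collect all nonlinear terms in

$$R_j=\|f_j\|+\|g_j\|+\varepsilon\|r_j\|+\varepsilon2^j\|a_j\|\,|u|_{5/2}+2^j\|u\|_\infty\|u_j\| .$$

Each term of $f=-u\cdot\nabla a-a\operatorname{div}u$ and of $g$ has the form $v\nabla w$. For the viscous term, take $v=J(\varepsilon a)$ and $w=\nabla u$. So under (4), the bounds (2), (3) and the composition estimate give

$$\sum_{j\in\mathbb Z}2^{j/2}R_j\le C\big(\|U\|_\infty|U|_{3/2}+\varepsilon|a|_{3/2}|u|_{5/2}\big).\tag{8}$$

**Lemma 5.** *There are an integer $j_0=j_0(\mu)\ge0$ and norms $Y_j\sim\|u_j\|+\sigma_j\|a_j\|$ of $U_j$ such that every strong solution satisfies*

$$Y_j'+c\,d_j\le CR_j\qquad\text{for all } j\ge j_0\text{ and almost every }t.\tag{9}$$

*Proof.* Let $v=\varepsilon\nabla a$ and $w=u+v$. By (1),

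$$\partial_tw+\mu\operatorname{curl}\operatorname{curl}u+\Omega e_3\times u+\varepsilon^{-1}\nabla a=g+\varepsilon\nabla f .$$

Set $Z_j^2=2\|a_j\|^2+\|u_j\|^2+\|w_j\|^2$, so that $Z_j\sim\|u_j\|+\sigma_j\|a_j\|$. Pair the equations for $a_j,u_j,w_j$ with $2a_j,u_j,w_j$ and add. The terms of size $\varepsilon^{-1}$ cancel, leaving

$$\begin{aligned}Z_jZ_j'+\|\nabla a_j\|^2&+\|\operatorname{div}u_j\|^2+2\mu\|\operatorname{curl}u_j\|^2+\kappa\langle e_3\times u_j,\nabla a_j\rangle\\&=2\langle f_j,a_j\rangle+\langle g_j,u_j+w_j\rangle+\varepsilon\langle\nabla f_j,w_j\rangle .\end{aligned}$$

The Coriolis term is at most $\frac12\|\nabla a_j\|^2+\frac12\|u_j\|^2$ in absolute value. Hence for $j\ge j_0(\mu)$ the left side is at least $Z_jZ_j'+c4^j\|U_j\|^2$.

On the right, $\varepsilon\nabla f_j=-b\cdot\nabla v_j-\varepsilon r_j$ with $b=S_{j-4}u$. Integration by parts gives

$$-\langle b\cdot\nabla v_j,\,v_j+u_j\rangle=\big\langle(\operatorname{div}b)v_j,\ \tfrac12v_j+u_j\big\rangle+\langle v_j,\,b\cdot\nabla u_j\rangle .$$

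Since $\|\nabla b\|_\infty\le C|u|_{5/2}$ and $\|b\|_\infty\le C\|u\|_\infty$, the right side is at most $CR_jZ_j$. Dividing by $Z_j\le C\sigma_j\|U_j\|$, we obtain

$$Z_j'+c\,4^j\sigma_j^{-1}\|U_j\|\le CR_j .$$

(The function $Z_j$ is absolutely continuous, and $Z_j'=0$ almost everywhere on its zero set.)

If $\sigma_j=1$, this is (9) with $Y_j=Z_j$. If $\sigma_j=\varepsilon2^j>1$, the equation for $u_j$ alone gives

$$\frac d{dt}\|u_j\|+c4^j\|u_j\|\le\varepsilon^{-1}\|\nabla a_j\|+\|g_j\|\le2\cdot4^j\sigma_j^{-1}\|a_j\|+R_j .$$

Then (9) holds for $Y_j=Z_j+\gamma\|u_j\|$ with a small $\gamma=\gamma(\mu)>0$. ∎

## 5. Global existence: proof of (i)

**Step 1. An inequality for the tail.** Let $k\ge n\ge j_0$ be integers, to be chosen below. Assume $|\Omega|\ge2^k$, so that $\varepsilon2^k\le1$. For a strong solution satisfying (4), define

$$H=\sum_{j>n}2^{j/2}Y_j,\qquad D=\sum_{j>n}2^{j/2}d_j,\qquad\theta=\|S_kU\|_\infty .$$

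Write $|U|_{3/2}=\ell+h$, where $\ell$ is the sum over $j\le n$ and $h$ is the sum over $j>n$. By (5),

$$\ell\le\ell_0:=2^{1+3n/2}E .$$

For $j\ge0$ we have $\sigma_j\le2^j$, hence $Y_j\le Cd_j$. We also have $4^j\|U_j\|^2\le CY_jd_j$. For $j>k$ we have $\sigma_j\le2^{j-k}$, hence $2^j\|U_j\|\le2^{-k}d_j$. Summing these three bounds, with Cauchy–Schwarz for the second, gives

$$H\le CD,\qquad h^2\le CHD,\qquad\|U\|_\infty\le\theta+C\min(h,\,2^{-k}D).\tag{10}$$

Directly from the definitions,

$$\varepsilon|a|_{3/2}\le2^{-k}\ell_0+CH,\qquad|u|_{5/2}\le2^n\ell+D.\tag{11}$$

The two products in (8) therefore satisfy

$$\begin{aligned}\|U\|_\infty|U|_{3/2}&\le\theta(\ell+h)+C2^{-k}\ell_0D+Ch^2,\\ \varepsilon|a|_{3/2}|u|_{5/2}&\le\varepsilon2^n\ell(\ell+h)+(2^{-k}\ell_0+CH)D .\end{aligned}$$

Use $\theta h\le\theta^2+h^2$, $\ell h\le\ell^2+h^2$, $\varepsilon2^n\le1$ and $h^2\le CHD$. The result is

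$$\sum_{j\in\mathbb Z}2^{j/2}R_j\le C\big(H+2^{-k}\ell_0\big)D+C\Phi,\qquad\Phi:=\theta\ell+\theta^2+\varepsilon2^n\ell^2.\tag{12}$$

The constants here do not depend on $n$, $k$ or the data.

Now sum (9) over $j>n$ with weights $2^{j/2}$. The series converge in $L^1(0,T)$, so the summed inequality holds in the sense of distributions. Note that $H$ is continuous. By (11) and (12), there is $\delta=\delta(\mu,P)\in(0,1)$ with the following property: if $H+2^{-k}\ell_0\le4\delta$ on $[0,T]$, then on $[0,T]$

$$\varepsilon\|a\|_\infty\le\eta/2\qquad\text{and}\qquad H'+cD\le C\Phi.\tag{13}$$

**Step 2. Choice of $n$ and $k$.** Since $\sigma_j\le2^j$, we can fix $n$, independently of $\varepsilon$ and $\Omega$, so that

$$H(0)\le C\sum_{j>n}\big(2^{j/2}\|u^0_j\|+2^{3j/2}\|a^0_j\|\big)\le\delta .$$

Then fix $k\ge n$ with $2^{-k}\ell_0\le\delta$. From now on, $C_*$ denotes constants depending only on $\mu,P,U^0$. They may depend on $n,k,E$, but never on $\varepsilon,\Omega,T$.

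The first conclusion of (13) used only (11), and (11) holds for the data because $\|U^0\|\le E$. So $\varepsilon\|a^0\|_\infty\le\eta/2$. The local theorem thus gives a unique maximal strong solution on an interval $[0,T^*)$.

**Step 3. The bootstrap.** Suppose that (4) and $H\le3\delta$ hold on $[0,T]$, where $T<T^*$. Then (13) holds. By (5) we have $\theta+\ell\le C_*$, so $\Phi\le C_*(\theta+\varepsilon)$. Corollary 4 gives

$$\int_I\Phi\,dt\le C_*|\Omega|^{-1/6}\qquad\text{for all intervals }I\subset[0,T]\text{ with }|I|\le1 .$$

Since $H\le CD$, Gronwall's lemma applies to (13). Cutting $[0,t]$ into intervals of length at most one, we get

$$H(t)\le\delta+C\int_0^te^{-c(t-s)}\Phi(s)\,ds\le\delta+C_*|\Omega|^{-1/6}.$$

Fix $\Omega_0\ge2^k$ so large that the right side is at most $2\delta$ for $|\Omega|\ge\Omega_0$. Both hypotheses have now been strictly improved, to $\varepsilon\|a\|_\infty\le\eta/2$ and $H\le2\delta$. By continuity, these bounds hold on all of $[0,T^*)$.

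**Step 4. Continuation.** Integrate (13), then (12), then (9). For every $T\le T^*$ this gives

$$\int_0^T\Big(D+\sum_{j\in\mathbb Z}2^{j/2}R_j\Big)dt+\sum_{j>n}2^{j/2}\sup_{[0,T)}Y_j\le C\Big(1+\int_0^T\Phi\,dt\Big).\tag{14}$$

For $j>n$ we have $\|u_j\|+2^j\|a_j\|\le C\varepsilon^{-1}Y_j$, and for $j\le n$ we have $\|U_j\|\le E$. Hence

$$\int_0^{T^*}\Phi\,dt<\infty\quad\Longrightarrow\quad\sum_{j\in\mathbb Z}\ \sup_{[0,T^*)}\big(2^{3j/2}\|a_j\|+2^{j/2}\|u_j\|\big)<\infty.\tag{15}$$

Suppose $T^*<\infty$. Since $\Phi$ is bounded, it is integrable on $(0,T^*)$. By (1) and (14), each $\partial_tU_j$ lies in $L^1(0,T^*;L^2)$, so each $U_j(t)$ converges in $L^2$ as $t\uparrow T^*$. By (15) and dominated convergence, $U(t)$ converges in $\dot B^{3/2}_{2,1}\times\dot B^{1/2}_{2,1}$. The limit has $\rho\ge\frac12$. Also $u\in L^1(0,T^*;\dot B^{5/2}_{2,1})$, by (11) and (14).

The local theorem, applied at time $T^*$, now extends the solution. This contradicts maximality, so $T^*=\infty$. Uniqueness follows from local uniqueness. ∎

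## 6. Uniform bounds: proof of (ii)

Assume $U^0\in\dot B^{-3/2}_{2,\infty}$, and keep $n,k,\Omega_0$ as above. We show that

$$X=X(T):=1+\int_0^T\|U\|^4dt$$

stays bounded when $|\kappa|$ is small. The only further nonlinear estimate needed is Bernstein's inequality from $L^1$ to $L^2$:

$$q_j:=\|G_j\|+\|\Delta_j(au)\|\le C2^{3j/2}\|U\|^2.\tag{16}$$

**Step 1. The negative norm.** Let $j\le k$, so that $\varepsilon2^j\le1$. In (6), write $\mathcal Lu=\mathcal Lm-\varepsilon\mathcal L(au)$, apply $\Delta_j$, and pair with $W_j$. Since $\mathcal A$ is skew-adjoint,

$$\frac12\frac d{dt}\|W_j\|^2+c4^j\|m_j\|^2\le C2^jq_j\|m_j\|\le\frac c2\,4^j\|m_j\|^2+Cq_j^2 .$$

We have $\|W_j-U_j\|\le q_j\le C_*2^{3j/2}$, and in particular $\|W_j(0)\|^2\le C_*8^j$. Integrating and using (16),

$$\sup_{[0,T]}\|W_j\|^2+4^j\int_0^T\|m_j\|^2dt\le C_*8^jX\qquad(j\le k).\tag{17}$$

For $j>k$ we simply use $\|U_j\|\le E$. Thus

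$$\sup_{[0,T]}\|U\|^2_{\dot B^{-3/2}_{2,\infty}}\le C_*X.\tag{18}$$

**Step 2. The gradient.** For $j\le k$, equation (6) and $m=u+\varepsilon au$ give

$$\begin{aligned}\frac d{dt}\,\varepsilon\langle m_j,\nabla a_j\rangle+\|\nabla a_j\|^2&=\|\operatorname{div}m_j\|^2+\big\langle\varepsilon\mathcal Lu_j-\varepsilon\operatorname{div}G_j-\kappa e_3\times m_j,\ \nabla a_j\big\rangle\\&\le\tfrac12\|\nabla a_j\|^2+C\big(\|\nabla u_j\|^2+\varepsilon^24^jq_j^2+\kappa^2\|m_j\|^2\big).\end{aligned}$$

Integrate over $[0,T]$ and sum over $j\le k$. By (5), the boundary terms and the terms $\|\nabla u_j\|^2$ contribute at most $CE^2$. By (16), (17) and $\varepsilon\le|\kappa|$, the last two terms contribute at most $C_*\kappa^2X\sum_{j\le k}(32^j+2^j)$. Therefore

$$\int_0^T\sum_{j\le k}4^j\|U_j\|^2dt\le C_*(1+\kappa^2X).$$

Next, by Bernstein and Cauchy–Schwarz,

$$\Phi\le C\Big(\sum_{j\le k}2^{3j/2}\|U_j\|\Big)^2\le C2^k\sum_{j\le k}4^j\|U_j\|^2 .$$

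For the remaining blocks, (10) and $H\le2\delta$ give $\sum_{j>k}4^j\|U_j\|^2\le h^2\le CD$, and (14) bounds $\int D$ by $C(1+\int\Phi)$. Altogether,

$$\int_0^T\big(\Phi+\|\nabla U\|^2\big)dt\le C_*(1+\kappa^2X).\tag{19}$$

**Step 3. Closing the estimate.** Splitting at any frequency $N>0$ gives

$$\|U\|^2\le CN^3\|U\|^2_{\dot B^{-3/2}_{2,\infty}}+N^{-2}\|\nabla U\|^2 .$$

Optimizing in $N$ yields the Nash-type inequality

$$\|U\|^{10/3}\le C\|U\|^{4/3}_{\dot B^{-3/2}_{2,\infty}}\|\nabla U\|^2 .$$

Multiply by $\|U\|^{2/3}\le E^{2/3}$, integrate, and use (18) and (19). We get $X\le1+C_*X^{2/3}(1+\kappa^2X)$. Since $X\ge1$, there is $M=M(\mu,P,U^0)\ge1$ such that

$$X(T)^{1/3}\le M\big(1+\kappa^2X(T)\big)\qquad\text{for all }T\ge0 .$$

Set $c_0=(3M)^{-3/2}$ and let $|\kappa|\le c_0$. Then $X(T)=(3M)^3$ is impossible, since it would give $3M\le2M$. As $X$ is continuous and $X(0)=1$, we conclude that $X(T)<(3M)^3$ for all $T$.

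**Step 4. The solution class.** By (19), $\Phi\in L^1(0,\infty)$. So (15) gives $a\in\widetilde C([0,\infty);\dot B^{3/2}_{2,1})$ and $u\in\widetilde C([0,\infty);\dot B^{1/2}_{2,1})$. By (18), $\sup_j\sup_{t\ge0}2^{-3j/2}\|U_j\|<\infty$.

It remains to check continuity in $\dot B^{-3/2}_{2,\infty}$. For $j\le k$, equation (6) and (16)–(18) give $\|\partial_tW_j\|\le C_*\varepsilon^{-1}2^{3j/2}$. Use $U=W-(0,\varepsilon au)$ for $j\le k$, and the $L^2$ norm for $j>k$. This gives

$$\|U(t)-U(s)\|_{\dot B^{-3/2}_{2,\infty}}\le C_*\varepsilon^{-1}|t-s|+C\|(au)(t)-(au)(s)\|_1+\|U(t)-U(s)\| .$$

The right side tends to zero as $s\to t$, because $U\in C([0,\infty);L^2)$ by Lemma 2. This completes the proof of the Theorem. ∎
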